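\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\fa}{\mathfrak{a}}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}

\title{Local study of genus one curves\\ over an arbitrary residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
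Let $X$ be the minimal regular model of a genus one curve over a complete discrete valuation ring, and let $q$ be the map from $\Pic^\circ_{X/S}$ to its largest separated quotient. For a smooth curve and an algebraically closed residue field, Tong showed that $q$ respects the natural filtrations up to a Herbrand function, and induces isogenies $q_n$ of Greenberg realizations. We prove the comparison of filtrations for every residue field and without smoothness. We compute $q$ on the graded pieces, as the determinant of a connection on a graded field. We then give the exact condition for the $q_n$ to be isogenies and find their degrees, inseparable part included, in equal and in mixed characteristic. Two examples show that the changes we make to Tong's statement over imperfect fields are necessary.
\end{abstract}

\section*{Introduction}

Let $\OO_K$ be a complete discrete valuation ring with fraction field $K$ and uniformizer $\pi$. Its residue field $k$, of characteristic $p\geq 0$, is arbitrary. Put $S=\Spec(\OO_K)$ and $S_n=\Spec(\OO_K/\pi^n)$. Let $X_K$ be a regular projective curve of arithmetic genus one with $\HH^0(X_K,\OO)=K$, for instance a torsor under an elliptic curve or a quasi-elliptic curve, and let $X$ be its minimal regular model. Write the special fibre as $X_s=dD$, where $d$ is the gcd of the multiplicities. Let $\II=\OO_X(-D)$, let $X_m$ be the subscheme defined by $\II^m$, and put
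\[
\phi(m)=\operatorname{length}\HH^1(X_m,\OO_{X_m}),\qquad
\psi(n)=\min\{m:\phi(m)\geq n\}.
\]
Let $q:\Pic^\circ_{X/S}\to Q$ be Raynaud's largest separated quotient. When $k$ is perfect, $Q$ is the identity component $J$ of the N\'eron model of the Jacobian.

For $k$ algebraically closed of characteristic $p>0$ and $X_K$ smooth, Tong \cite{Tong} proved that $q$ induces isogenies $q_n:\Gr(\Pic^\circ_{X_{\psi(n)}/S})\to\Gr_n(J)$, and that $\ker(q_n)(k)$ is generated by $\II$. Bertapelle and Tong \cite{BT} present this theorem as an analogue of Serre's results on the norm map, and relate it to Shafarevich duality. The theorem leaves the degree of $q_n$ undetermined. Its proof uses $\mathrm{Br}(K)=0$, $Q=J$ and $\HH^0(D,\OO_D)=k$, and each of these can fail for other residue fields.

We remove the hypotheses on $k$ and on smoothness, and we compute the degree. For $L\in\Pic^\circ(X)$, let $\nu(L)$ be the supremum of the $m$ such that $L|_{X_m}$ is a power of $\II|_{X_m}$. Theorem \ref{thm:val} states that $q(L)$ vanishes to order exactly
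\[
v_Q(q(L))=\phi(\nu(L)).
\]
So $q$ always induces maps $\Pic^\circ(X_{\psi(n)})\to Q(S_n)$ with kernel generated by $\II$. Theorem \ref{thm:lead} gives the leading coefficient of $q(L)$. It is $\det(\partial+x)$, where $x$ is the leading coefficient of $L$ and $\partial$ is a derivation of a graded field attached to $X$.

For all the $q_n$ to be isogenies it is necessary and sufficient that $\HH^0(D,\OO_D)=k$, a condition which is automatic for perfect $k$. In that case let $d_j$ be the order of $\II|_{X_{\psi(j)}}$ and let $e$ be the valuation of $p$. Theorem \ref{thm:deg} gives
\[
\deg q_n=d\,\prod_{j=1}^{n-1}\frac{d}{d_j}\;
p^{\lfloor j/e\rfloor-\lfloor (d_1+\dots+d_j)/(de)\rfloor},
\]
where the powers of $p$ are omitted in equal characteristic. This formula and the leading coefficient strengthen the theorem of \cite{Tong,BT} already under its own hypotheses. For imperfect $k$, the group $Q$ is an iterated dilatation of $J$, and it cannot be replaced by $J$ (\ref{prop:neron}, \ref{ex:c}).

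The function $\psi$ is due to Raynaud; see \cite{Tong,BT}, and \cite{KU} for related results. The idea of studying $q$ through the cohomology of the Poincar\'e sheaf on the rigidified Picard scheme comes from \cite{Tong}. In place of the induction on dilatations made there, we identify the determinant of that cohomology with an equation of $\ker q$ and calculate its leading term. Our model for the answer is the description of the norm on the graded pieces of the unit group in \cite[V, \S6]{Serre}.

\section{Preliminaries on the Picard and Greenberg functors}

\subsection{Curves of genus one}

\subsubsection{}\label{theta}
Curves are projective of pure dimension one, and need not be reduced. An invertible sheaf has \emph{degree $0$} if it has degree $0$ on every irreducible component (of every fibre, in a family). Tensoring with such a sheaf preserves Euler characteristics. For a curve $C$ over a field $F$ we consider the condition
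\[
(*)\qquad \chi(\OO_C)=0,\quad\text{and}\quad \chi(\fa)<0\ \text{ for every coherent ideal }\fa\neq 0,\OO_C .
\]

Let $g:\mathcal C\to T$ be a flat projective family of curves with $\chi(\OO)=0$ on the fibres, and let $L$ be of degree $0$. Locally on $T$, choose a sufficiently ample relative effective Cartier divisor $Y$. Then $\mathrm Rg_*L$ is represented by the map
\[
u:g_*L(Y)\longrightarrow g_*\bigl(L(Y)|_Y\bigr)
\]
of vector bundles of the same rank. We write $\Theta(L)\subset\OO_T$ for the ideal generated by $\det u$. It is the zeroth Fitting ideal of $\mathrm R^1g_*L$, so it is independent of $Y$ and commutes with base change.

Part (i) of the next lemma is a form of Mumford's lemma \cite[p.~332]{Mumford}. Part (ii) is an instance of the fact that a simple stable sheaf is geometrically stable \cite[\S1.5]{HL}.

\begin{lemma}\label{lem:stable}
Let $C/F$ satisfy $(*)$.

(i) A non-zero section of an invertible sheaf of degree $0$ vanishes nowhere. In particular $\HH^0(C,\OO_C)$ is a field.

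Assume moreover that $\HH^0(C,\OO_C)=F$.

(ii) The curve $C_{F'}$ satisfies $(*)$ for every field extension $F'/F$.

(iii) If $L$ has degree $0$ on $C\times T$, then $\Theta(L)$ defines the scheme-theoretic inverse image of the origin under $T\to\Pic^\circ_{C/F}$.
\end{lemma}

\begin{proof}
(i) Let $\mathfrak b\neq\OO_C$ be the annihilator of the section. The image $\fa$ of the corresponding map $L^{-1}\to\OO_C$ is isomorphic to $L^{-1}\otimes\OO_C/\mathfrak b$. So $\chi(\fa)=-\chi(\mathfrak b)\geq0$, and $\fa=\OO_C$.

(ii) Let $\fa\neq0$ be an ideal on $C_{F'}$ with $\chi(\fa)\geq0$. We must show that it is the unit ideal. Spreading $\fa$ out to a flat family and specializing at a closed point preserves its Hilbert polynomial, so we may assume $F'/F$ finite. The direct image $\mathcal F$ of $\fa$ on $C$ is then a subsheaf of $\OO_C^{[F':F]}$. Choose a minimal set of coordinates for which the projection $\mathcal F\to\OO_C^r$ is injective. Then $\mathcal F$ meets every coordinate axis non-trivially, so the standard flag filters $\mathcal F$ with quotients that are non-zero ideals. Since $\chi(\mathcal F)\geq0$, all these ideals equal $\OO_C$, and $\mathcal F=\OO_C^r$. Thus $\fa$ has a non-zero section. This section lies in $\HH^0(C_{F'},\OO)=F'$ and is a unit.

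(iii) By (ii) we may assume that $F$ is algebraically closed and that $L$ is the Poincar\'e sheaf over the smooth curve $T=\Pic^\circ_{C/F}$. By (i), $\Theta(L)$ vanishes only at the origin. Near the origin the cohomology of $L$ is represented by a $1\times1$ matrix. Its entry has a simple zero, because the obstruction to lifting the section $1$ along a tangent vector $\eta\in\HH^1(C,\OO_C)$ is $\eta$ itself.
\end{proof}

\subsubsection{}\label{H}
Regularity is lost under inseparable extensions of $k$, so we work with a weaker condition. \emph{From now on $X$ is a flat projective $S$-curve satisfying}
\begin{itemize}
\item[(H)] $X_s=dD$ for an effective Cartier divisor $D$, the curves $X_K$ and $D$ satisfy $(*)$, and $\HH^0(X_K,\OO)=K$.
\end{itemize}
We define $\II$, $X_m$, $\phi$, $\psi$ and $\nu$ as in the introduction, with $X_0=\emptyset$ and $\phi(\infty)=\infty$. The notation $\Pic^\circ$ refers to invertible sheaves of degree $0$.

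Since $\HH^0(X,\OO_X)=\OO_K$, the curve $D$ is geometrically connected. Hence the field $k_1=\HH^0(D,\OO_D)$ is purely inseparable over $k$. Call an extension $\OO_{K'}/\OO_K$ of complete discrete valuation rings \emph{admissible} if $\pi$ remains a uniformizer and $k_1\otimes_kk'$ is a field, $k'$ being the new residue field. Admissible extensions preserve (H), by \ref{lem:stable}(ii) applied to $X_K/K$ and to $D/k_1$. They also preserve $\phi$. There is always one with $k'$ separably closed. If $k_1=k$, there is one with $k'$ algebraically closed.

\begin{lemma}
The minimal regular model in the introduction satisfies \textup{(H)}.
\end{lemma}

\begin{proof}
The curve $X_K$ is integral of genus one, so it satisfies $(*)$. Let $\omega$ be the relative dualizing sheaf; then $\omega\cdot X_s=0$. If $X_s$ is reducible, minimality gives $\omega\cdot\Gamma\geq0$ for every component $\Gamma$ \cite[9.3.10]{Liu}. So $\omega\cdot\Gamma=0$ in all cases, and adjunction gives $\chi(\OO_A)=-A^2/2$ for every effective vertical divisor $A$. This is $0$ for $A=D$. It is positive for $0<A<D$, because such an $A$ is not a rational multiple of the connected fibre.

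Let $Z\neq\emptyset,D$ be a closed subscheme of $D$, and $A<D$ the largest divisor contained in $Z$. The kernel of $\OO_Z\to\OO_A$ has finite length, and is non-zero if $A=0$. Hence $\chi(\OO_Z)>0$, which proves $(*)$ for $D$.
\end{proof}

\subsection{The separated quotient and the N\'eron model}

\subsubsection{}
We recall Raynaud's construction (\cite[\S\S2--3]{Raynaud}; see also \cite[8.1, 9.5]{BLR}). Choose a rigidificator $Y_0\subset X$, and let $G$ be the identity component of the Picard functor rigidified along $Y_0$. It is a smooth algebraic group space over $S$, and $X\times_SG$ carries a universal sheaf $\mathfrak L$. The map $G\to\Pic^\circ_{X/S}$ is an epimorphism for the \'etale topology. Its kernel is the image of the smooth group $\mathrm{Res}_{Y_0/S}\mathbf G_m$.

Let $N$ be the schematic closure in $G$ of $\ker(G_K\to\Pic^\circ_{X_K/K})$. Then $Q=G/N$ is a smooth separated group scheme with connected fibres, and $Q_K=\Pic^\circ_{X_K/K}$. The projection $G\to Q$ induces $q:\Pic^\circ_{X/S}\to Q$. The construction commutes with extensions of discrete valuation rings. Since $Q$ is separated, $q(\II)=0$.

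For $a\in Q(S)$, let $v_Q(a)$ be the supremum of the $n$ such that $a$ vanishes in $Q(S_n)$. Fix a local equation $z$ of the zero section near the origin of $Q_k$. For $n\geq1$ put $Q^n=\ker(Q(S)\to Q(S_n))$. The function $z/\pi^n$ identifies $Q^n/Q^{n+1}$ with $k$.

\begin{prop}\label{prop:theta}
Let $T$ be an $S$-scheme and $L$ an invertible sheaf of degree $0$ on $X_T$. Then $\Theta(L)$ is the ideal of the inverse image of the zero section under $q(L):T\to Q$.
\end{prop}

\begin{proof}
The assertion is \'etale local on $T$, so it suffices to show that $\Theta(\mathfrak L)$ is the ideal of $N$. By \ref{lem:stable}(iii) this holds over $K$. It remains to see that the subscheme defined by $\Theta(\mathfrak L)$ is flat over $S$. The ideal is locally principal and $G_k$ is smooth and connected, so it is enough to find one point of $G_k$ outside that subscheme.

We may assume $k$ separably closed. The group $\Pic^\circ_{D/k}$ is smooth of dimension $[k_1:k]>0$. So some $M\in\Pic^\circ(D)$ is not a power of $\II|_D$. By \ref{lem:stable}(i), every $M\otimes\II^i$ has zero cohomology. Lift $M$ to $X_s$. The $\II$-adic filtration shows that the lift has zero cohomology, and any rigidification of it gives the required point.
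\end{proof}

\begin{prop}\label{prop:neron}
Suppose that $Q_K$ has a N\'eron model, as it does when $X_K$ is smooth. Let $J=J^{[0]}$ be its identity component, and let $J^{[c+1]}$ be the dilatation of $J^{[c]}$ at the origin of the special fibre. Then $Q=J^{[c]}$ for a unique $c\geq0$, so that $v_J=c+v_Q$ on $Q(S)$. If $X$ is regular and $k$ is perfect, then $c=0$.
\end{prop}

\begin{proof}
The N\'eron property gives a map $Q\to J$. If $Q\to J^{[c]}$ is zero on the special fibre, it factors through $J^{[c+1]}$ \cite[3.2/1]{BLR}. This cannot go on indefinitely, because $\mathrm{Lie}\,J^{[c]}=\pi^c\,\mathrm{Lie}\,J$. For the last $c$, the map on special fibres is a non-zero homomorphism of smooth connected groups of dimension one. So $Q\to J^{[c]}$ is quasi-finite, surjective and birational, and it is an isomorphism by Zariski's main theorem. The last assertion is Raynaud's theorem \cite[9.5/4]{BLR}.
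\end{proof}

\subsection{Greenberg realizations}

\subsubsection{}\label{greenberg}
In this paragraph $k$ is algebraically closed. In mixed characteristic, $W(\Lambda)$ denotes the ring of Witt vectors of a $k$-algebra $\Lambda$. In equal characteristic we fix a coefficient field and put $W(\Lambda)=\Lambda$. Write $W=W(k)$. Let $\Gr_n(Q)$ and $P_m=\Gr(\Pic^\circ_{X_m/S})$ be the fpqc sheaves associated with
\[
\Lambda\mapsto Q\bigl(\OO_K/\pi^n\otimes_WW(\Lambda)\bigr),\qquad
\Lambda\mapsto\Pic^\circ\bigl(X_m\otimes_WW(\Lambda)\bigr).
\]
We use the following results of Greenberg and Lipman \cite{Greenberg,Lipman}, in the form given in \cite[\S1.2]{BT}. These sheaves are smooth connected $k$-groups of dimensions $n$ and $\phi(m)$. Their groups of $k$-points are $Q(S_n)$ and $\Pic^\circ(X_m)$. The transition maps are surjective with smooth connected kernels. (In equal characteristic these are standard facts on Weil restrictions and on Picard schemes of curves.) One has $\Gr_1(Q)=Q_k$, and $P_m=\Pic^\circ_{X_m/k}$ for $m\leq d$. Since $X_{nd}=X\times_SS_n$, the map $q$ induces a homomorphism $P_{nd}\to\Gr_n(Q)$.

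\section{Herbrand functions}

The residue field is again arbitrary.

\subsection{The graded fields of a model}

\subsubsection{}\label{ss}
Let $L\in\Pic^\circ(X)$, and put $L_i=L\otimes\II^i$ for $i\in\Z$. For $m\geq1$ define
\begin{align*}
B^i_m(L)&=\im\bigl(\HH^0(L_i/L_{i+m})\to\HH^0(L_i/L_{i+1})\bigr),\\
C^i_m(L)&=\im\bigl(\HH^1(L_i/L_{i+1})\to\HH^1(L_{i-m+1}/L_{i+1})\bigr).
\end{align*}
Let $B_m(L)$ and $C_m(L)$ be the direct sums over $i$. They form the $m$-th page of the spectral sequence of the filtration $(L_i)$. The differential $\partial^L_m:B_m^i(L)\to C_m^{i+m}(L)$ is induced by the boundary map $\HH^0(L_i/L_{i+m})\to\HH^1(L_{i+m}/L_{i+m+1})$. There is an exact sequence
\begin{equation}\label{eq:ss}
0\to B_{m+1}(L)\to B_m(L)\xrightarrow{\ \partial_m^L\ }C_m(L)\to C_{m+1}(L)\to0 .
\end{equation}
The pages of index $\leq m$ and the differentials of index $<m$ depend only on $L|_{X_m}$. Multiplication by $\pi$ induces an automorphism $\varpi$ of degree $d$. So \eqref{eq:ss} is a sequence of graded free modules of finite rank over $B_\infty:=k[\varpi,\varpi^{-1}]$.

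\subsubsection{}
For $L=\OO_X$ we write $B_m$, $C_m$, $\partial_m$. Multiplication of sections makes $B_m$ a graded ring, $C_m$ a graded $B_m$-module, and $\partial_m$ a derivation over $B_\infty$. By \ref{lem:stable}(i), a section of $\II^i|_{X_m}$ which is non-zero on $D$ is a trivialization. Hence $B_m$ is a \emph{graded field}: its non-zero homogeneous elements are invertible. Put
\[
k_m=B_m^0\subset k_1,\qquad f_m=[k_m:k],\qquad e_m=\text{the order of }\II|_{X_m}.
\]
The degrees occurring in $B_m$ are the multiples of $e_m$, so the rank of $B_m$ over $B_\infty$ is
\[
\delta_m=f_m\,d/e_m .
\]
The module $C_m$ has the same rank. This is true for $m=1$ because $\chi(\II^i|_D)=0$, and follows in general from \eqref{eq:ss}. Therefore \emph{$C_m$ is free of rank one over $B_m$}, and any non-zero homogeneous element generates it.

Call $\mu\geq1$ a \emph{jump} if $\phi(\mu)>\phi(\mu-1)$.

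\begin{lemma}\label{lem:jumps}
(i) For $m\geq1$, the integer $m+1$ is a jump if and only if $C_m^m\neq0$. If it is not a jump, then $\partial_m=0$.

(ii) The integer $1$ is a jump. If $\mu$ is a jump, then $\phi(\mu)-\phi(\mu-1)=f_\mu$, the next jump is $\mu+e_\mu$, and $B_m=B_\mu$ for $\mu\leq m<\mu+e_\mu$.

(iii) If $m+1$ is a jump, then $\phi(m)=(\delta_1+\dots+\delta_m)/d$.

(iv) For $m$ large, $B_m=B_\infty$.
\end{lemma}

\begin{proof}
The kernel of the surjection $\HH^1(\OO_{X_{\mu}})\to\HH^1(\OO_{X_{\mu-1}})$ is $C_\mu^{\mu-1}$. Its dimension is $0$ or $f_\mu$.

(i) If $C_m^m=0$, then $C_m^{i+m}=0$ for all $i\in e_m\Z$. So $\partial_m=0$ and $C^m_{m+1}=0$. If $C_m^m\neq0$, then $\partial_m:k_m\to C_m^m$ is a $k$-linear map between spaces of the same dimension, and it kills $1$. Its cokernel $C_{m+1}^m$ is therefore non-zero.

(ii) We have $\phi(1)=f_1>0$. If $\mu$ is a jump, the degrees occurring in $C_\mu$ are those congruent to $\mu-1$ modulo $e_\mu$. By (i) and induction, the pages $\mu,\dots,\mu+e_\mu-1$ coincide, and among them $C_m^m\neq0$ only for the last.

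(iii) By (ii), the sum of the $\delta_r$ for $\mu\leq r<\mu+e_\mu$ is $df_\mu$. Add these over the jumps $\mu\leq m$.

(iv) The decreasing sequence $\delta_m$ has a final value $\delta$, and $\phi(nd)/n\to\delta$ by (ii) and (iii). But $\phi(nd)$ is the length of $\HH^1(X,\OO_X)/\pi^n$, and $\HH^1(X,\OO_X)$ has rank one. So $\delta=1$.
\end{proof}

Formula (iii) has the shape of the classical Herbrand function, with $\delta_r$ in the role of the order of the $r$-th ramification group.

\subsubsection{}\label{lambda}
Cover $X$ by two affine open sets $U_1,U_2$. We compute the boundary of a section with local lifts $s_1,s_2$ as the class of $s_1-s_2$. Let $m\geq1$, and let $\eta\in\HH^1(\II^m/\II^{m+1})$ be represented by a section $g$ over $U_1\cap U_2$. Let $\lambda(\eta)$ be the invertible sheaf on $X_{m+1}$ whose sections are the pairs $(s_1,s_2)$ with $(1+g)s_1=s_2$. This defines a surjective homomorphism
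\[
\lambda:\HH^1(\II^m/\II^{m+1})\longrightarrow\ker\bigl(\Pic(X_{m+1})\to\Pic(X_m)\bigr).
\]
Suppose that $L|_{X_{m+1}}=\lambda(\eta)$. The trivialization on $X_m$ identifies $B_m(L)$ with $B_m$ and $C_m(L)$ with $C_m$. Boundaries for $L$ are given by $(1+g)s_1-s_2$, so
\begin{equation}\label{eq:conn}
\partial_m^L(b)=\partial_m(b)+b\bar\eta ,
\end{equation}
where $\bar\eta$ is the image of $\eta$ in $C_m^m$.

Every invertible sheaf on $X_{m+1}$ lifts to $X$, by the vanishing of $\HH^2$ and Grothendieck's existence theorem. So \eqref{eq:ss} and \eqref{eq:conn} show that $\lambda(\eta)\otimes\II^i$ is trivial if and only if $\bar\eta=-\partial_m(b)/b$ for some non-zero $b\in B_m^i$. In particular $\lambda$ factors through $C_m^m$, and
\begin{equation}\label{eq:dlog}
\II^i|_{X_{m+1}}=\lambda\bigl(\partial_m(b)/b\bigr)\qquad(0\neq b\in B_m^i).
\end{equation}
If $m+1$ is not a jump, it follows that $\Pic(X_{m+1})=\Pic(X_m)$.

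\subsubsection{}\label{N}
Suppose that $m\geq1$ and that $m+1$ is a jump. Choose $\xi\neq0$ in $C_m^m$. Then $\partial_m(b)=\partial(b)\,\xi$ for a derivation $\partial:B_m\to B_m$ of degree $0$ with kernel $B_{m+1}$. For $x\in k_m$ put
\[
N_m(x)=\det\nolimits_{B_\infty}\bigl(\partial+x:B_m\to B_m\bigr).
\]
This determinant is homogeneous of degree $0$, so it lies in $k$. The same formula defines $N_m(x)\in\Lambda$ for every $k$-algebra $\Lambda$ and $x\in k_m\otimes_k\Lambda$.

Suppose that $k_m=k$, and take $t\neq0$ in $B_m^{e_m}$. The $t^j$ with $0\leq j<d/e_m$ form a basis of $B_m$ over $B_\infty$. Putting $a=\partial(t)/t\in k$, we get
\begin{equation}\label{eq:prod}
N_m(x)=\prod_{j=0}^{d/e_m-1}(x+ja),\qquad \lambda(a\xi)=\II^{e_m}|_{X_{m+1}} .
\end{equation}
If $a=0$, then $e_{m+1}=e_m$ and $N_m(x)=x^{d/e_m}$. If $a\neq0$, then $p>0$ since $\partial(\varpi)=0$; in this case $e_{m+1}=pe_m$ and $N_m(x)=(x^p-a^{p-1}x)^{d/e_{m+1}}$.

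\subsection{The leading term of a determinant}

\subsubsection{}
Keep $m$ and $\xi$ as in \ref{N}. Let $A$ be the $\pi$-adic completion of $\OO_K[T_1,\dots,T_l]$, with $l\geq0$, and let $\bar A=k[T_1,\dots,T_l]$. The definitions of \ref{ss}, the map $\lambda$ and formula \eqref{eq:conn} make sense on $X_A$. Since $A$ is flat over $\OO_K$, the pages for $\OO_{X_A}$ are obtained from those for $\OO_X$ by $\otimes_k\bar A$.

\begin{prop}\label{prop:det}
Let $L$ be an invertible sheaf on $X_A$ whose restriction to $X_{m+1,A}$ is $\lambda(\eta)$. Write $\bar\eta=x\xi$ with $x\in k_m\otimes_k\bar A$. Then $\Theta(L)$ is generated by $\pi^{\phi(m)}\Delta$ for some $\Delta\in A$ with $\Delta\equiv N_m(x)\pmod\pi$.
\end{prop}

\begin{proof}
\emph{A filtered complex.} Choose a hypersurface section $Y\subset X$ that avoids the associated points of $D$, and such that $\HH^1(D,\II^i(Y)|_D)=0$ for all $i$. This is possible because only $d$ sheaves $\II^i|_D$ are involved. Put
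\[
E_i=\HH^0(X_A,L_i(Y)),\qquad F_i=\HH^0(Y_A,L_i(Y)|_{Y_A}),
\]
and let $u:E_i\to F_i$ be the restriction map. These are finite $A$-modules without $\pi$-torsion, and $E_{i+d}=\pi E_i$, $F_{i+d}=\pi F_i$. By d\'evissage and Nakayama's lemma, $\HH^1(X_A,L_i(Y))=0$. Hence $E_i\to F_i$ computes the cohomology of $L_i$, and $E_i/E_j\to F_i/F_j$ computes that of $L_i/L_j$. All the quotients $E_i/E_{i+1}$ and $F_i/F_{i+1}$ are free over $\bar A$ of one rank $h$. Any lift of bases of the $E_i/E_{i+1}$, $0\leq i<d$, is a basis of $E_0$ modulo $\pi$, hence an $A$-basis of $E_0$. The same holds for $F$, and for any $d$ consecutive indices.

Add a page of index $0$ by putting $B_0(L)=\mathrm{gr}\,E$, $C_0(L)=\mathrm{gr}\,F$ and $\partial_0^L=\mathrm{gr}\,u$. For every $r\geq0$, the group $B_r^i(L)$ consists of the classes of the $y\in E_i$ with $u(y)\in F_{i+r}$, and $\partial^L_r$ sends this class to the class of $u(y)$. (This holds up to a sign, which does not affect the statement.) As $L$ is trivial on $X_{m,A}$, the pages of index $\leq m$ and the differentials of index $<m$ come from $k$ by extension of scalars. In particular their kernels and images are free direct summands.

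\emph{Adapted bases.} For $0\leq i<d$ and $0\leq r<m$, choose a basis of a complement of $B^i_{r+1}(L)$ in $B^i_r(L)$, defined over $k$. For $r=m$, choose a $k$-basis of $B_m^i$. Call all these elements $b_\alpha$, write $(i_\alpha,r_\alpha)$ for the corresponding pair $(i,r)$, and put $j_\alpha=i_\alpha+r_\alpha$. Lift $b_\alpha$ to $y_\alpha\in E_{i_\alpha}$ with $u(y_\alpha)\in F_{j_\alpha}$. The $y_\alpha$ form a basis of $E_0$.

If $r_\alpha<m$, put $w_\alpha=u(y_\alpha)$. If $r_\alpha=m$, let $w_\alpha\in F_{j_\alpha}$ be a lift of $b_\alpha\xi\in C_m$. For $r<m$, the $w_\alpha$ with $r_\alpha=r$ give a basis over $\bar A[\varpi^{\pm1}]$ of
\[
\im(\partial_r^L)=\ker\bigl(C_r(L)\to C_{r+1}(L)\bigr).
\]
Those with $r_\alpha=m$ give a basis of $C_m(L)$. So the classes of the $w_\alpha$, taken in the degrees $j_\alpha$, form a basis of $\mathrm{gr}\,F$ over $\bar A[\varpi^{\pm1}]$. Consequently
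\begin{equation}\label{eq:Fj}
F_j=\bigoplus_\alpha \pi^{\lceil (j-j_\alpha)/d\rceil}A\,w_\alpha\qquad(j\in\Z).
\end{equation}
Each residue class modulo $d$ occurs $h$ times among the $i_\alpha$, and $h$ times among the $j_\alpha$. For $1\leq r\leq m$, exactly $\delta_r$ indices have $r_\alpha\geq r$. Using \ref{lem:jumps}(iii), we obtain
\begin{equation}\label{eq:sum}
\sum_\alpha\lfloor j_\alpha/d\rfloor=\frac1d\sum_\alpha(j_\alpha-i_\alpha)=\frac{\delta_1+\dots+\delta_m}{d}=\phi(m).
\end{equation}

\emph{The determinant.} Write $u(y_\beta)=\sum_\alpha c_{\alpha\beta}w_\alpha$ with $c_{\alpha\beta}\in A[1/\pi]$, and put $\Delta=\det(c_{\alpha\beta})$. By \eqref{eq:Fj} for $j=0$ and by \eqref{eq:sum}, the determinant of $u:E_0\to F_0$ is $\pi^{\phi(m)}\Delta$.

By \eqref{eq:Fj} again, $c_{\alpha\beta}\in\pi^{\lceil(j_\beta-j_\alpha)/d\rceil}A$. So each term in the expansion of $\Delta$ lies in $A$, and it lies in $\pi A$ unless the permutation preserves $j_\alpha$ modulo $d$. It follows that $\Delta\bmod\pi$ is the determinant of the matrix expressing the classes of the $u(y_\beta)$, in the degrees $j_\beta$, in our basis of $\mathrm{gr}\,F$. This matrix is block triangular. The block of indices with $r_\alpha<m$ is the identity. The other diagonal block is the matrix of $\partial_m^L$ in the bases $(b_\alpha)$ and $(b_\alpha\xi)$, which by \eqref{eq:conn} is the matrix of $\partial+x$.
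\end{proof}

\section{Filtrations and comparisons}

\subsection{Comparison of the filtrations}

\begin{theorem}\label{thm:val}
Let $X$ satisfy \textup{(H)}, with $k$ arbitrary. For every $L\in\Pic^\circ(X)$,
\[
v_Q(q(L))=\operatorname{length}\HH^1(X,L)=\phi(\nu(L)).
\]
Hence, for every $n\geq1$, the map $q$ induces a homomorphism $\Pic^\circ(X_{\psi(n)})\to Q(S_n)$ whose kernel is generated by $\II|_{X_{\psi(n)}}$. In the situation of \ref{prop:neron}, one has $v_J(q(L))=c+\phi(\nu(L))$.
\end{theorem}

\begin{proof}
The first equality is \ref{prop:theta} for $T=S$. Put $m=\nu(L)$. Neither $q(L)$ nor $m$ changes when $L$ is twisted by $\II$. As $\II$ has finite order, we may assume that $L$ is trivial on $X_r$ for all finite $r\leq m$.

If $m=0$, every $L_i|_D$ has zero cohomology, so $\HH^1(X,L)=0$. If $m=\infty$, then $\HH^1(X,L)$ surjects onto every $\HH^1(\OO_{X_r})$ and has infinite length.

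Otherwise $L|_{X_{m+1}}$ is a non-trivial element of the image of $\lambda$. So $m+1$ is a jump, and $L|_{X_{m+1}}=\lambda(x\xi)$ with $x\in k_m$. No twist of $L$ is trivial on $X_{m+1}$, so $B_{m+1}(L)=0$. Thus $\partial+x$ is injective and $N_m(x)\neq0$. Proposition \ref{prop:det}, with $A=\OO_K$, gives $\Theta(L)=(\pi^{\phi(m)})$.

Finally, $\phi(\nu(L))\geq n$ if and only if $\nu(L)\geq\psi(n)$, and $\Pic^\circ(X)\to\Pic^\circ(X_{\psi(n)})$ is surjective. This gives the homomorphism and its kernel.
\end{proof}

\begin{theorem}\label{thm:lead}
Let $m\geq1$ be such that $m+1$ is a jump, put $n=\phi(m)$, and choose $\xi$ as in \ref{N}. There is a constant $\varepsilon\in k^\times$ such that, for every $x\in k_m$ and every $L\in\Pic^\circ(X)$ with $L|_{X_{m+1}}=\lambda(x\xi)$,
\[
z(q(L))\equiv\varepsilon\,\det\nolimits_{B_\infty}(\partial+x)\,\pi^n\pmod{\pi^{n+1}}.
\]
\end{theorem}

\begin{proof}
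Let $x_1,\dots,x_l$ be a $k$-basis of $k_m$, and let $\eta_j\in\HH^1(\II^m/\II^{m+1})$ lift $x_j\xi$. Take $A$ as in \ref{prop:det}. The sheaf $\lambda(\sum T_j\eta_j)$ lifts to all the $X_{r,A}$, because these are curves over an affine base. It therefore lifts to an invertible sheaf $\mathcal L$ on $X_A$. This sheaf has degree $0$ on all fibres, since the condition is open and $\pi$ lies in the Jacobson radical of $A$.

By \ref{prop:theta} and \ref{prop:det}, the inverse image of the zero section under $q(\mathcal L):\Spec A\to Q$ is defined by $\pi^n\Delta$, where $\Delta\equiv N_m(\sum T_jx_j)\pmod\pi$. As $n\geq1$, all closed points of $\Spec A$ map to the origin of $Q_k$. So $z(q(\mathcal L))$ is defined, and equals $w\pi^n\Delta$ with $w\in A^\times$. The reduction $\varepsilon$ of $w$ is a unit of $k[T_1,\dots,T_l]$, hence a constant.

Specializing the $T_j$ to elements of $\OO_K$ proves the formula for one lift of each $\lambda(x\xi)$. By \ref{thm:val}, changing the lift changes $q(L)$ by an element of $Q^{\phi(m+1)}\subset Q^{n+1}$.
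\end{proof}

\begin{corollary}\label{cor:image}
Let $U=q(\Pic^\circ(X))\subset Q(S)$.

(i) Let $n\geq1$. The image of $U\cap Q^n$ in $Q^n/Q^{n+1}=k$ is zero if $n$ is not a value of $\phi$. It is $\varepsilon N_m(k_m)$ if $n=\phi(m)<\phi(m+1)$.

(ii) Let $m\geq1$. Suppose that $k$ is algebraically closed, or that $B_m=B_\infty$ (as is the case for $m$ large). Then $q$ maps $\ker(\Pic^\circ(X)\to\Pic^\circ(X_m))$ onto $Q^{\phi(m)}$.
\end{corollary}

\begin{proof}
(i) If $v_Q(q(L))=n$, then $n=\phi(\nu(L))$ and $\nu(L)+1$ is a jump. A twist of $L$ is trivial on $X_{\nu(L)}$, and we apply \ref{thm:lead} to it.

(ii) In both cases $k_r=k$ for $r\geq m$. So every $n\geq\phi(m)$ equals $\phi(r)$ for some $r\geq m$ with $r+1$ a jump. By \eqref{eq:prod}, $N_r:k\to k$ is surjective; it is the identity when $B_r=B_\infty$. Given an element of $Q^{\phi(m)}$, successive approximation produces a compatible system of invertible sheaves on the $X_r$, trivial on $X_m$. The system is algebraizable, and its image under $q$ is the given element by \ref{thm:val}.
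\end{proof}

For $k$ algebraically closed and $X_K$ smooth, (ii) is the first main theorem of \cite{BT}.

\subsection{Comparison of the pro-algebraic structures}

\subsubsection{}\label{setup}
We have $\psi(1)=1$ and $\dim\Pic^\circ_{D/k}=[k_1:k]$. So an isogeny $\Pic^\circ_{D/k}\to Q_k$ can exist only if $\HH^0(D,\OO_D)=k$. We assume this equality throughout this subsection. After any admissible extension with algebraically closed residue field (\ref{H}), we may then use the realizations of \ref{greenberg}, and we write $k$ for that residue field. The model need no longer be regular, but it satisfies (H).

All the $f_m$ equal $1$, so $\psi(n)$ is the $n$-th jump. Put $d_n=e_{\psi(n)}$. By \ref{lem:jumps},
\[
\psi(n+1)=\psi(n)+d_n=1+d_1+\dots+d_n .
\]
In particular the extension has not changed the $d_n$, and $\psi(n)\leq nd$. In mixed characteristic let $e$ be the valuation of $p$, and put
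\[
\sigma_n=p^{\lfloor(d_1+\dots+d_n)/(de)\rfloor},\qquad \tau_n=p^{\lfloor n/e\rfloor}.
\]
In equal characteristic put $\sigma_n=\tau_n=1$.

\subsubsection{}
Fix $n\geq1$ and put $m=\psi(n+1)-1$. Then $P_m=P_{\psi(n)}$, because the kernel of the transition map is smooth, connected and of dimension $0$. The groups
\[
V_n=\ker(P_{m+1}\to P_m),\qquad V'_n=\ker\bigl(\Gr_{n+1}(Q)\to\Gr_n(Q)\bigr)
\]
are smooth and connected of dimension one. The space $\HH^1(\II^m/\II^{m+1})$ has dimension at most one, so it equals $C_m^m=k\xi$. Let $g$ be a cocycle representing $\xi$. Write $[x]\in W(\Lambda)$ for the Teichm\"uller lift of $x\in\Lambda$, with $[x]=x$ in equal characteristic. Define
\[
\alpha:\Ga\to V_n,\qquad\beta:\Ga\to V'_n
\]
as follows: $\alpha(x)$ is the class of the cocycle $1+g\otimes[x]$, and $\beta(y)$ is the point of the formal group of $Q$ with coordinate $z=\pi^n\otimes[y]$. These morphisms are homomorphisms, as one sees on $k$-points.

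\begin{lemma}\label{lem:witt}
The maps $\alpha$ and $\beta$ are purely inseparable isogenies, of degrees $\sigma_n$ and $\tau_n$.
\end{lemma}

\begin{proof}
Assume first that the characteristic is mixed. Every $k$-algebra has a faithfully flat extension $\Lambda$ with $\Lambda^p=\Lambda$, obtained by repeatedly adjoining $p$-th roots. So it suffices to compute the kernels of the maps of presheaves on such $\Lambda$. For these algebras $W(\Lambda)/p^j=W_j(\Lambda)$, and $p^j[x]=V^j[x^{p^j}]$, where $V$ is the Verschiebung. Decomposing a module into cyclic summands, we deduce:
\begin{itemize}
\item[$(\dagger)$] Let $H$ be a $W$-module of finite length, and let $\zeta\in p^sH\smallsetminus p^{s+1}H$ be killed by $p$. Then $\zeta\otimes[x]=0$ in $H\otimes_WW(\Lambda)$ if and only if $x^{p^s}=0$.
\end{itemize}
For $H=\OO_K/\pi^{n+1}$ and $\zeta=\pi^n$ we have $s=\lfloor n/e\rfloor$. This gives the kernel of $\beta$.

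Now put $Z=X_m\otimes_WW(\Lambda)$ and $Z'=X_{m+1}\otimes_WW(\Lambda)$. The ideal $\mathcal N$ of $Z$ in $Z'$ is killed by $\II$. Let $\rho:\HH^0(\OO_Z)\to\HH^1(\mathcal N)$ be the boundary map; it is $W(\Lambda)$-linear and kills $W(\Lambda)$. For $t\in\HH^0(\OO_Z)$ let $\bar t$ be its image in $\HH^0(D\otimes_k\Lambda,\OO)=\Lambda$. The kernel of $\HH^1(\mathcal N)\to\Pic(Z')$ consists of the classes $\rho(t)/\bar t$ with $t$ a unit. This set equals $\im(\rho)$. Indeed $\rho(t)/\bar t=\rho([\bar t^{-1}]t)$. Conversely, for any $t$, the element $t'=1+t-[\bar t\,]$ is a unit with $\bar t'=1$ and $\rho(t')=\rho(t)$. (This is the argument behind Oort's d\'evissage \cite[\S6]{Oort}.)

Hence $\alpha(x)$ is trivial if and only if $\zeta\otimes[x]=0$ in $\HH^1(\OO_{Z'})$, where $\zeta$ is the image of $\xi$ in $H=\HH^1(\OO_{X_{m+1}})$. The two-term \v Cech complex shows that $\HH^1(\OO_{Z'})=H\otimes_WW(\Lambda)$. The element $\zeta$ is non-zero and spans the kernel of $H\to\HH^1(\OO_{X_m})$. Since $p^j\OO_X=\II^{jde}$, we have
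\[
H/p^jH=\HH^1\bigl(\OO_{X_{\min(m+1,\,jde)}}\bigr).
\]
So $\zeta\in p^jH$ if and only if $jde\leq m=d_1+\dots+d_n$, and $(\dagger)$ gives the kernel of $\alpha$.

In equal characteristic the same argument applies to every $\Lambda$. There $\zeta\otimes x=0$ only for $x=0$, so both kernels are trivial.
\end{proof}

\begin{theorem}\label{thm:deg}
Let $X$ satisfy \textup{(H)} and $\HH^0(D,\OO_D)=k$, and keep the conventions of \ref{setup}. For every $n\geq1$, the map $q$ induces an isogeny
\[
q_n:\Gr(\Pic^\circ_{X_{\psi(n)}/S})\longrightarrow\Gr_n(Q),
\]
and $\ker(q_n)(k)$ is the cyclic group of order $d_n$ generated by $\II$. Moreover:

(i) As a Cartier divisor on $\Pic^\circ_{D/k}$, the kernel of $q_1$ is $\sum_{i=0}^{d-1}[\II^i|_D]$.

(ii) The group scheme $\ker(q_{n+1})$ is an extension of $\ker(q_n)$ by the kernel of an isogeny $\gamma_n:V_n\to V_n'$. For some $\varepsilon\in k^\times$,
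\[
\gamma_n(\alpha(x))=\beta\Bigl(\varepsilon\prod_{j=0}^{d/d_n-1}(x+ja)\Bigr),
\qquad\text{where }\alpha(a)=\II^{d_n}|_{X_{\psi(n+1)}} .
\]

(iii) The degree of $q_n$ is
\[
\deg q_n=d\,\prod_{j=1}^{n-1}\frac{d}{d_j}\cdot\frac{\tau_j}{\sigma_j}.
\]
\end{theorem}

\begin{proof}
By \ref{thm:val}, the homomorphism $P_{nd}\to\Gr_n(Q)$ kills the $k$-points of the kernel of $P_{nd}\to P_{\psi(n)}$. That kernel is smooth, so we obtain $q_n$. Theorem \ref{thm:val} also describes $\ker(q_n)(k)$. Source and target are smooth and connected of dimension $n$, so $q_n$ is an isogeny.

(i) \'Etale locally on $P_d=\Pic^\circ_{X_s/k}$ there is a universal sheaf $L$. By \ref{prop:theta}, the kernel of $P_d\to Q_k$ is defined by $\Theta(L)$. For $Y$ sufficiently ample, the $\II$-adic filtration of $L$ makes the matrix $u$ of \ref{theta} block triangular. Hence
\[
\Theta(L)=\prod_{i=0}^{d-1}\Theta\bigl((L\otimes\II^i)|_D\bigr).
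\]
By \ref{lem:stable}(iii), the $i$-th factor defines the inverse image of the reduced point $\II^{-i}|_D$ of $P_1$. Since $P_d\to P_1$ is faithfully flat, (i) follows.

(ii) The map $q_{n+1}$ restricts to a homomorphism $\gamma_n:V_n\to V_n'$ with finite kernel, hence to an isogeny. The snake lemma gives the extension. For $m=\psi(n+1)-1$ we have $e_m=d_n$. So the formula holds on $k$-points by \ref{thm:lead} and \eqref{eq:prod}. It is then an equality of morphisms, because $\Ga$ is reduced.

(iii) By (i), $\deg q_1=d$. By (ii) and \ref{lem:witt}, we have $\deg q_{n+1}=\deg q_n\cdot\deg\gamma_n$ and $\sigma_n\deg\gamma_n=\tau_n\,d/d_n$.
\end{proof}

\begin{corollary}
If $\II|_D$ has order $d$, every $q_n$ is \'etale of degree $d$. Otherwise no $q_n$ is \'etale. In that case $\deg q_n$ is eventually equal to $d\prod_{j\geq1}(d/d_j)$ in equal characteristic, and tends to infinity in mixed characteristic.
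\end{corollary}

\begin{proof}
The separable degree of $q_n$ is $d_n\leq d$. We have $d_1\mid d_2\mid\cdots$, with $d_j=d$ for $j$ large by \ref{lem:jumps}(iv). Also $\sigma_j\leq\tau_j$, with equality if $d_1=d$. If $d_1<d$, then $\deg q_1>d_1$, and $\deg q_n>d$ for $n\geq2$. If moreover the characteristic is mixed, then $\sigma_j<\tau_j$ whenever $e$ divides $j$.
\end{proof}

\begin{remark}
In equal characteristic $\alpha$ and $\beta$ are isomorphisms. So $\gamma_n$ is an additive polynomial of degree $d/d_n$ and of separable degree $d_{n+1}/d_n$. Filter $\Z/d\Z=\langle\II\rangle$ by the kernels of restriction to the $X_{\psi(n)}$. These two degrees are then the order of the $n$-th subgroup and the index in it of the next one, exactly as for the norm and the ramification groups in \cite[V, \S6]{Serre}. Theorem \ref{thm:deg} gives the order of $\ker(q_n)$ and the successive quotients of a filtration; we do not determine the extension classes.
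\end{remark}

\subsection{Two examples}

Pathologies of genus one curves over imperfect residue fields are well known; see the examples in \cite{LLR}. The two below show that Tong's statement does not extend word for word, even to torsors under elliptic curves.

\begin{exam}\label{ex:c}
\emph{The integer $c$ of \ref{prop:neron} takes every value.} Let $k=\mathbf F_3(s,t)$, $\OO_K=k[[\pi]]$ and $c\geq1$. Let $X$ be the plane cubic
\[
x_0^3+sx_1^3+tx_2^3+\pi^{2c}x_0x_1x_2=0 .
\]
The generic fibre is smooth. The special fibre is regular, as one sees by differentiating with respect to $s$ and $t$. So $X$ is regular and minimal, with $d=1$, $k_1=k$ and $\psi(n)=n$.

Artin, Rodriguez-Villegas and Tate \cite{ART} show that $\Pic^\circ$ of a flat family of plane cubics is the smooth locus of an explicit Weierstrass cubic (see also \cite[\S2]{CFS} for the coefficients). Here that cubic is
\[
y^2+\pi^{2c}xy=x^3+\pi^{6c}st .
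\]
Its smooth locus is separated, so it is $Q$. The substitution $(x,y)\mapsto(\pi^{2c}x,\pi^{3c}y)$ gives $y^2+\pi^cxy=x^3+st$. The special fibre of this model is regular and integral, so its smooth locus is $J$. Thus $\mathrm{Lie}\,Q=\pi^c\,\mathrm{Lie}\,J$ and $Q=J^{[c]}$. In particular the map $\Pic^\circ(X_{\psi(n)})\to J(S_n)$ is zero for $n\leq c$.
\end{exam}

\begin{exam}
\emph{If $k_1\neq k$, then $q_n$ can fail to be an isogeny even when the dimensions agree.} Let $k=\overline{\mathbf F}_p(s)$ and $\OO_K=k[[\pi]]$. Put
\[
R=\OO_K[y]/(y^p-\pi^{p(p-1)}y-s).
\]
This is a discrete valuation ring with uniformizer $\pi$ and residue field $k'=k(s^{1/p})$. Let $E/k$ be an elliptic curve with a rational point $a$ of order $p$. The group $\Z/p\Z$ acts freely on $E\otimes_kR$, through translation by $a$ and $y\mapsto y+\pi^p$. The quotient $X$ is the minimal regular model of a torsor under $E_K$. Its special fibre is $D=(E/\langle a\rangle)\otimes_kk'$. So $d=1$, $k_1=k'$, $\phi(1)=p$ and $\psi(p)=1$.

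Apply \ref{thm:val} over a separable closure of $k$. As in the proof of \ref{thm:deg}, we get a homomorphism
\[
q_p:\Pic^\circ_{D/k}\longrightarrow\mathrm{Res}_{S_p/k}(Q\times_SS_p)
\]
between smooth groups of dimension $p$. The action on $R/\pi^p$ is trivial, so $X_p=D\times_kS_p$. Let $M$ be of degree $0$ on $D_{\bar k}$ with $\HH^1(M)\neq0$. Its constant extension to $X_p\otimes_k\bar k$ has $\Theta=0$, so $q_p(M)=0$ by \ref{prop:theta}. These $M$ form a closed subset which contains the origin and is locally defined by one equation. Hence $\dim\ker(q_p)\geq p-1$.
\end{exam}

\end{document}
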